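\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\occ}{|\mathit{output}|}
\newcommand{\Dec}{\textsc{Exists}}
\newcommand{\R}{\textsc{Report}}
\newcommand{\RD}{\textsc{ReportDistinct}}
\newcommand{\C}{\textsc{Count}}
\newcommand{\prev}{\mathsf{prev}}
\newcommand{\longest}{\mathsf{longest}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\nil}{\mathsf{nil}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Internal Dictionary Matching via Leftmost Occurrences}
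\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a text of length $n$ and let $\D$ be a dictionary of $d$ patterns,
each specified by one of its occurrences in $T$. Charalampopoulos et al.\ proved
that, after near-linear preprocessing, one can detect, report, and count the
occurrences of patterns in any fragment of $T$, and list the distinct patterns
it contains, in polylogarithmic time plus the size of the output. Their proof
uses runs and locally consistent parsing. Chen et al.\ sharpened the bounds
using the geometry of equivalence classes of substrings.

We give a short proof of the sharper bounds that needs none of this machinery.
We move the query to its leftmost occurrence and use the fact that a fragment
containing a leftmost occurrence is itself a leftmost occurrence. Counting then
takes two table lookups and one range counting query on $d$ points. Listing
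distinct patterns takes a walk along precomputed pointers, guided by range
minimum queries.
\end{abstract}

\section{Introduction}

Dictionary matching asks for the occurrences of many patterns in a text at once.
Its classical solution takes time linear in the length of the text, the total
length of the patterns, and the size of the output~\cite{AC}. In the
\emph{internal} setting, familiar from the case of a single pattern~\cite{IPM},
all strings of interest are fragments of one text and are specified by their
endpoints, so we hope not to read them at all. Charalampopoulos, Kociumaka,
Mohamed, Radoszewski, Rytter, and Wale\'n~\cite{IDM} brought these two lines of
work together in the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Internal Dictionary Matching}\\
\textbf{Input:} A length-$n$ text $T$ and a set $\D$ of $d$ non-empty patterns,
with the endpoints of one occurrence in $T$ for each of them.\\
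\textbf{Queries} (for $1\le i\le j\le n$)\textbf{:}\\
$\Dec(i,j)$: Does $T[i\dd j]$ contain an occurrence of a pattern?\\
$\R(i,j)$: List the pattern occurrences contained in $T[i\dd j]$.\\
$\RD(i,j)$: List, once each, the patterns having such an occurrence.\\
$\C(i,j)$: Return the number of such occurrences.
\end{minipage}}
\medskip

\begin{example}\label{ex:main}
Take $T=\mathtt{abaababaab}$ and
$\D=\{\mathtt{aa},\mathtt{ab},\mathtt{ba},\mathtt{abaaba}\}$. Then $\C(7,10)=3$
and $\RD(4,9)=\{\mathtt{aa},\mathtt{ab},\mathtt{ba}\}$.
\end{example}

The main result of~\cite{IDM} is an efficient data structure for each of the
four queries. The first two are easy. For $\RD$, the patterns are grouped by
length and split into periodic and aperiodic ones. The periodic ones are handled
through runs, and succinct encodings bring the space down to linear. This gives
query time $\cO(\log n+\occ)$, space $\cO(n+d)$, and preprocessing time
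$\cO(n\log n+d)$. For $\C$, recompression is combined with range stabbing. This
gives query time $\cO(\log^2 n/\log\log n)$, space $\cO(n+d\log n)$, and
preprocessing time $\cO(n\log n/\log\log n+d\log^{3/2}n)$.

Chen, Dai, Mang, Shi, and Xu~\cite{BASS} improved both solutions with their
\emph{Basic Substring Structure}. They partition the substrings of $T$ into the
classes of the compact acyclic word graph and show that each class forms
congruent staircases in the grid of all fragments. They then match the rows and
columns of these staircases with the nodes of two suffix trees, which bounds the
total perimeter over all classes.

\paragraph{Our results.}
We give a simpler proof of the following theorem. Its bounds are those
of~\cite{BASS}, and each is at least as strong as its counterpart
in~\cite[Table~1]{IDM}.

\begin{theorem}\label{thm:main}
\textsc{Internal Dictionary Matching} can be solved within the bounds of
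Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand*{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Query & Preprocessing time & Space & Query time\\ \hline
$\Dec(i,j)$ & $\cO(n+d)$ & $\cO(n)$ & $\cO(1)$\\
$\R(i,j)$ & $\cO(n+d)$ & $\cO(n+d)$ & $\cO(1+\occ)$\\
$\RD(i,j)$ & $\cO(n\log n+d)$ & $\cO(n+d)$ & $\cO(1+\occ)$\\
$\C(i,j)$ & $\cO(n+d\sqrt{\log n})$ & $\cO(n+d)$ & $\cO(\log n/\log\log n)$\\
\hline
\end{tabular}
\caption{The bounds proved in this paper.}\label{tab}
\end{table}

\paragraph{Our techniques and a roadmap.}
The answers to $\RD$ and $\C$ depend only on the string $T[i\dd j]$, so we may
assume that the query is the leftmost occurrence of that string. Every pattern
occurrence that covers the query is then leftmost too, and there are only $d$
leftmost pattern occurrences.

Section~\ref{sec:prelim} states this observation and the standard tools we use.
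Section~\ref{sec:easy} treats $\Dec$ and $\R$. It is essentially the argument
of~\cite{IDM} in mirror image and is included for completeness. The new parts
are Section~\ref{sec:rd}, on $\RD$, and Section~\ref{sec:count}, on $\C$; they
are independent of each other.

Several ingredients are borrowed. Separating first occurrences from copies is
the principle behind Lempel--Ziv indexes~\cite{KU}. Our array $e$ is the longest
previous factor array~\cite{LPF}; see~\cite{STPD} for related path
decompositions of the suffix tree. Range minima over previous occurrences come
from Muthukrishnan's document listing algorithm~\cite{Muthu}, and climbing a
tree of patterns until a marked node is met is used in~\cite{IDM}. Chen et
al.~\cite{BASS} already answer $\C$ with partial sums and range counting, kept
separately for each class of substrings. Our contribution lies in
Lemmas~\ref{lem:witness}, \ref{lem:jump}, and~\ref{lem:count}, which show that
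no decomposition into classes or by lengths is needed.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{IDM}, we work in the word RAM, measure space in words, and assume
that the letters of $T$ can be sorted in linear time. A \emph{fragment}
$T[a\dd b]$ is a substring together with its position; it is empty if $b<a$.
One fragment \emph{contains} another if this holds for their intervals of
positions. We write $\varepsilon$ for the empty string and $T^R$ for the reverse
of $T$.

The suffix tree of $T$ is the compact trie of the suffixes of $T\$$, where $\$$
is a new letter. Its leaves are labelled with the starting positions of the
suffixes, and it can be built in $\cO(n)$ time~\cite{Farach}. The \emph{locus}
of a substring $U$ is the highest node whose path-label has prefix $U$. The
leaves below it are the starting positions of the occurrences of $U$.

\begin{fact}[Weighted ancestors~\cite{WA}]\label{fact:locus}
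After $\cO(n)$-time preprocessing, the locus of any fragment of $T$ can be found
in $\cO(1)$ time.
\end{fact}

\begin{remark}
Fact~\ref{fact:locus} is the only tool in our proof that is not used
in~\cite{IDM}, and it is not essential. Our preprocessing needs $\cO(n+d)$ loci,
which can be found offline in $\cO(n+d)$ time~\cite[Lemma~7.2]{Seeds}. Each
query needs at most one locus, which the older structure of~\cite{ALLS} finds in
$\cO(\log\log n)$ time. With these substitutes, the only change in
Table~\ref{tab} is that $\RD$ takes $\cO(\log\log n+\occ)$ time, still within
the bound of~\cite{IDM}.
\end{remark}

\begin{fact}[Level ancestors~\cite{LA}]\label{fact:la}
After linear-time preprocessing of a rooted tree, the ancestor of a given node
at a given level (distance from the root) can be found in $\cO(1)$ time.
\end{fact}

\begin{fact}[Threshold queries]\label{fact:rmq}
After linear-time preprocessing of an array, the $k$ indices in a given range
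whose entries are at most a given threshold can be listed in $\cO(1+k)$ time,
and $k>0$ can be tested in $\cO(1)$ time. The same holds for ``at least''.
\end{fact}
\begin{proof}
Find the minimum of the range in $\cO(1)$ time~\cite{RMQ}. If it exceeds the
threshold, stop. Otherwise, output its index and recurse on both sides of it.
\end{proof}

We call a non-empty fragment $T[a\dd b]$ \emph{leftmost} if no occurrence of the
same string starts before position $a$, and \emph{repeated} otherwise. The
leftmost occurrence of a pattern $P$ is denoted by $T[a_P\dd b_P]$.

\begin{observation}\label{obs:key}
A fragment that contains a leftmost fragment is leftmost.
\end{observation}
\begin{proof}
If the outer fragment also occurred $s>0$ positions to the left, so would the
inner one.
\end{proof}

Let $T[i\dd e(i)]$ be the longest repeated fragment starting at $i$, with
$e(i)=i-1$ if there is none. By Observation~\ref{obs:key}, for $j\ge i$,
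\begin{equation}\label{eq:e}
T[i\dd j]\text{ is leftmost}\quad\Longleftrightarrow\quad j>e(i).
\end{equation}

\begin{lemma}\label{lem:leftmost}
After $\cO(n)$-time preprocessing, any value $e(i)$ and the leftmost occurrence
of any fragment can be obtained in $\cO(1)$ time. In particular, all pairs
$(a_P,b_P)$ can be computed in $\cO(n+d)$ time.
\end{lemma}
\begin{proof}
Store at each node of the suffix tree the smallest leaf label below it. The
leftmost occurrence of a fragment starts at the value stored at its locus. We
have $e(1)=0$. For $i>1$, climb from leaf $i$ to the first node storing a value
smaller than $i$; if its path-label has length $\ell$, then $e(i)=i+\ell-1$.
This climb passes only through nodes storing $i$, so all climbs together take
$\cO(n)$ time.
\end{proof}

\section{$\Dec(i,j)$ and $\R(i,j)$ queries}\label{sec:easy}

We organize the patterns by the suffix relation. The resulting tree is a variant
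of the $\D$-modified suffix tree of~\cite{IDM}.

\begin{definition}
The \emph{pattern tree} has node set $\D\cup\{\varepsilon\}$ and root
$\varepsilon$. The parent of a pattern is its longest proper suffix that is a
node. For a position $b$, let $\longest[b]$ be the longest node that is a suffix
of $T[1\dd b]$.
\end{definition}

Thus, the patterns with an occurrence ending at $b$ are exactly the non-root
nodes on the path from the root to $\longest[b]$.

\begin{lemma}\label{lem:tree}
In $\cO(n+d)$ time we can compute the pattern tree, the array $\longest$, a
permutation $\rank$ of $[1\dd n]$, and an interval $I_P$ for each $P\in\D$, such
that an occurrence of $P$ ends at $b$ if and only if $\rank[b]\in I_P$.
\end{lemma}
\begin{proof}
Build the suffix tree of $T^R$ and discard the leaf $\$$. The remaining leaves
correspond to the prefixes $T[1\dd b]$; let $\rank[b]$ number them from left to
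right. Find the loci of the reversed patterns and bucket sort the patterns by
length. In this order, subdivide the edge entering each locus, if necessary, so
that every reversed pattern is the path-label of a node. Mark these nodes and
the root.

One traversal now finds the nearest marked proper ancestor of every node. For
the node of $P$, this is the parent of $P$ in the pattern tree. For the leaf of
$T[1\dd b]$, it is $\longest[b]$. The same traversal finds $I_P$, the set of
ranks of the leaves below the node of $P$.
\end{proof}

\begin{theorem}\label{thm:easy}
After $\cO(n+d)$-time preprocessing, $\Dec(i,j)$ takes $\cO(1)$ time using
$\cO(n)$ space, and $\R(i,j)$ takes $\cO(1+\occ)$ time using $\cO(n+d)$ space.
\end{theorem}
\begin{proof}
Let $s[b]$ be the starting position of the shortest pattern occurrence ending at
$b$, or $0$ if there is none. This pattern is the level-$1$ ancestor of
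$\longest[b]$, so $s$ is computed in $\cO(n+d)$ time. Since $s[b]\le b$, the
answer to $\Dec(i,j)$ is positive if and only if $\max_{b\le j}s[b]\ge i$. It
suffices to store these $n$ prefix maxima.

For $\R(i,j)$, list all $b\in[i\dd j]$ with $s[b]\ge i$ by Fact~\ref{fact:rmq}.
For each of them, use Fact~\ref{fact:la} to output the ancestors of
$\longest[b]$ at levels $1,2,\ldots$, as long as they exist and have length at
most $b-i+1$. Every listed position contributes at least one occurrence.
\end{proof}

\section{$\RD(i,j)$ queries}\label{sec:rd}

Let $\D(i,j)$ be the set of patterns occurring in $T[i\dd j]$. For a leftmost
fragment $T[i\dd j]$, we define its set of \emph{new} patterns as
\[
\N(i,j)=\D(i,j)\setminus\D(i,e(i)).
\]
Our plan is to report the new patterns, move to the leftmost occurrence of
$T[i\dd e(i)]$, and repeat.

\subsection{Finding the new patterns}

For a position $b$, let $R_b$ be the longest pattern that has a \emph{repeated}
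occurrence ending at $b$. Let $\prev[b]$ be the starting position of the
occurrence of $R_b$ that immediately precedes this one. If there is no such
pattern, then $R_b$ is undefined and $\prev[b]=\infty$.

\begin{definition}
The \emph{witnesses} of a leftmost fragment $T[i\dd j]$ are the following
pattern occurrences:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item\label{w:a} $T[a_P\dd b_P]$, for each $P\in\D$ with $a_P\ge i$ and
$b_P\le j$;
\item\label{w:b} the occurrence of $R_b$ ending at $b$, for each $b$ with
$e(i)<b\le j$ and $\prev[b]<i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:witness}
Let $T[i\dd j]$ be leftmost. Its witnesses are occurrences of pairwise distinct
patterns of $\N(i,j)$, and every pattern of $\N(i,j)$ is a suffix of a witness.
In particular, $\N(i,j)\neq\emptyset$ if and only if there is a witness.
\end{lemma}
\begin{proof}
Call an occurrence of a pattern \emph{first} if it is the earliest one that
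starts at or after position $i$. A pattern belongs to $\N(i,j)$ if and only if
it has a first occurrence and this occurrence ends in $[e(i)+1\dd j]$. We show
that every witness $T[a\dd b]$ is such an occurrence; clearly $b\le j$.

A witness of type~\ref{w:a} is leftmost and has $a\ge i$, so it is first. It is
contained in $T[i\dd b]$, so $b>e(i)$ by Observation~\ref{obs:key}
and~\eqref{eq:e}. For a witness of type~\ref{w:b}, we have $b>e(i)$, so
$T[i\dd b]$ is leftmost. The witness is repeated, so by
Observation~\ref{obs:key} it does not contain $T[i\dd b]$. Hence $a>i$, and the
witness is first because $\prev[b]<i$. A pattern has at most one first
occurrence, and no occurrence is of both types, so the patterns are distinct.

Conversely, let $T[a\dd b]$ be the first occurrence of some $P\in\N(i,j)$, so
that $e(i)<b\le j$. If it is leftmost, it is a witness of type~\ref{w:a}.
Otherwise, $R_b$ is defined and has $P$ as a suffix. The occurrence of $R_b$
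starting at $\prev[b]$ ends before $b$, so it contains an occurrence of $P$
earlier than the first one. That occurrence starts before $i$, and thus
$\prev[b]<i$. Therefore, $P$ is a suffix of a witness of type~\ref{w:b}.
\end{proof}

\begin{lemma}\label{lem:list}
After $\cO(n\log n+d)$-time preprocessing and using $\cO(n+d)$ space, the $k$
witnesses of a leftmost fragment can be listed in $\cO(1+k)$ time, and $k>0$ can
be tested in $\cO(1)$ time.
\end{lemma}
\begin{proof}
Bucket sort the patterns by $a_P$, and store for each $i$ where the patterns
with $a_P\ge i$ begin. The witnesses of type~\ref{w:a} are found by a threshold
query (Fact~\ref{fact:rmq}) on the values $b_P$ in this order. Those of
type~\ref{w:b} are found by a threshold query on $\prev[e(i)+1\dd j]$. It
remains to compute $R_b$ and $\prev[b]$.

To find $R_b$, climb the pattern tree from $\longest[b]$ while the current node
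is a pattern $P$ with $b_P=b$. We stop at $R_b$, or at the root if $R_b$ is
undefined. Each pattern is passed for only one $b$, so this takes $\cO(n+d)$
time in total.

To find $\prev$, keep an initially zero array $H[1\dd n]$ in a segment tree,
which supports updates and range maxima in $\cO(\log n)$ time. Process
$b=1,\ldots,n$ in order. If $R_b$ is defined, let $b'$ be the maximum of $H$
over $I_{R_b}$ and set $\prev[b]=b'-|R_b|+1$. Then, in either case, set
$H[\rank[b]]=b$. By Lemma~\ref{lem:tree}, $b'$ is the last position before $b$
at which an occurrence of $R_b$ ends, as required.
\end{proof}

\subsection{Skipping fragments without new patterns}

The fragment $T[i\dd e(i)]$ does not depend on $j$. Hence, there are only $n$
ways to continue a query, and we can precompute the next useful step for each.

\begin{lemma}\label{lem:jump}
In $\cO(n)$ additional time we can compute an array $Z[1\dd n]$ as follows. If
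$\D(i,e(i))=\emptyset$, then $Z[i]=\nil$. Otherwise, $Z[i]$ is a leftmost
fragment $T[i'\dd j']$ with $\D(i',j')=\D(i,e(i))$ and $\N(i',j')\ne\emptyset$.
\end{lemma}
\begin{proof}
Process $i=1,\ldots,n$ in order. If $e(i)<i$, set $Z[i]=\nil$. Otherwise, let
$T[i'\dd j']$ be the leftmost occurrence of $T[i\dd e(i)]$; note that $i'<i$. If
it has a witness, store it as $Z[i]$. If it has none, then
Lemma~\ref{lem:witness} gives $\D(i,e(i))=\D(i',j')=\D(i',e(i'))$, so we set
$Z[i]=Z[i']$.
\end{proof}

\paragraph{Query.}
All patterns are initially unmarked. We answer $\RD(i,j)$ as follows.
\begin{enumerate}[itemsep=0pt]
\item Replace $T[i\dd j]$ by its leftmost occurrence.
\item\label{step:climb} For each witness of $T[i\dd j]$, climb the pattern tree
from its pattern, reporting and marking the nodes visited, and stop just before
the root or a marked node.
\item If $Z[i]\neq\nil$, replace $T[i\dd j]$ by $Z[i]$ and return to
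Step~\ref{step:climb}. Otherwise, clear the marks and finish.
\end{enumerate}

By Lemma~\ref{lem:jump}, each round splits the current set $\D(i,j)$ into
$\N(i,j)$ and the set of the next round, which is empty if there is no next
round. Moreover, $\N(i,j)\ne\emptyset$ in every round but possibly the initial
one. Thus, there are at most $1+\occ$ rounds, and their sets $\N(i,j)$ partition
the correct answer. By Lemma~\ref{lem:witness}, there are at most $\occ$
witnesses in all rounds together.

After each climb, all patterns that are suffixes of a marked pattern are marked.
Hence, we report exactly the patterns that are suffixes of witnesses, each of
them once. By Lemma~\ref{lem:witness}, these patterns all belong to the answer
and include every set $\N(i,j)$ encountered, so the output is correct. We spend
$\cO(1)$ time per round, per witness, and per reported pattern. This proves the
following theorem.

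\begin{theorem}\label{thm:rd}
After $\cO(n\log n+d)$-time preprocessing, $\RD(i,j)$ takes $\cO(1+\occ)$ time
using $\cO(n+d)$ space.
\end{theorem}

\begin{example}
In Example~\ref{ex:main}, the fragment $T[4\dd 9]$ is leftmost and $e(4)=6$. We
have $\prev[7]=4$, $\prev[8]=5$, and $\prev[9]=3$, and the only witness is
$T[8\dd 9]=\mathtt{aa}$. We continue with $Z[4]=T[1\dd 3]$, whose witnesses are
$\mathtt{ab}$ and $\mathtt{ba}$, and finish because $Z[1]=\nil$.
\end{example}

\section{$\C(i,j)$ queries}\label{sec:count}

Together with Theorems~\ref{thm:easy} and~\ref{thm:rd}, the next result
completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:count}
After $\cO(n+d\sqrt{\log n})$-time preprocessing, $\C(i,j)$ takes
$\cO(\log n/\log\log n)$ time using $\cO(n+d)$ space.
\end{theorem}

Let $E[j]$ be the number of pattern occurrences in $T$ that end at or before
position $j$, and let $S[i]$ be the number of those that start before position
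$i$.

\begin{lemma}\label{lem:count}
If $T[i\dd j]$ is leftmost, then
\[
\C(i,j)=E[j]-S[i]+\bigl|\{P\in\D: a_P<i\text{ and }b_P>j\}\bigr|.
\]
\end{lemma}
\begin{proof}
Sum the identity
\[
\mathbf{1}[a\ge i,\ b\le j]
=\mathbf{1}[b\le j]-\mathbf{1}[a<i]+\mathbf{1}[a<i,\ b>j]
\]
over all pattern occurrences $T[a\dd b]$. An occurrence counted by the last term
contains $T[i\dd j]$, so by Observation~\ref{obs:key} it is the leftmost
occurrence of its pattern.
\end{proof}

The last term is a range count on the $d$ points $(a_P,b_P)$.

\begin{fact}[Range counting~\cite{MNV}]\label{fact:count}
For $m$ points in two-dimensional rank space, a structure of size $\cO(m)$ that
counts the points in an axis-parallel rectangle in $\cO(\log m/\log\log m)$ time
can be built in $\cO(m\sqrt{\log m})$ time.
\end{fact}

\paragraph{Data structure.}
The number of occurrences ending at $b$ is the level of $\longest[b]$ in the
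pattern tree, so Lemma~\ref{lem:tree} and prefix sums give $E$ in $\cO(n+d)$
time. Reversing the text and the patterns gives the number of occurrences
starting at each position, and hence $S$.

We map the points $(a_P,b_P)$ to rank space by bucket sorting on each
coordinate, breaking ties arbitrarily. For each coordinate and each
$x\in[0\dd n]$, we store the number of points with that coordinate at most $x$;
this translates query rectangles in $\cO(1)$ time. We then apply
Fact~\ref{fact:count}. As $d\le n^2$, the construction takes
$\cO(n+d\sqrt{\log n})$ time, and the space is $\cO(n+d)$.

\paragraph{Query.}
We replace $T[i\dd j]$ by its leftmost occurrence (Lemma~\ref{lem:leftmost}),
which does not change the answer, and evaluate the formula of
Lemma~\ref{lem:count}. This takes two lookups and one range counting query,
which proves Theorem~\ref{thm:count}.

\begin{example}
In Example~\ref{ex:main}, the leftmost occurrence of $T[7\dd 10]$ is
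$T[2\dd 5]$. Here $E[5]=4$ and $S[2]=2$, and only $P=\mathtt{abaaba}$ has
$a_P<2$ and $b_P>5$. Hence $\C(7,10)=4-2+1=3$.
\end{example}

\section{Final Remarks}

The only super-linear step in the preprocessing for $\RD$ is the computation of
$\prev$. It consists of at most $n$ range predecessor queries on the permutation
$\rank^{-1}$, each asking for the largest value below $b$ in the range
$I_{R_b}$. Belazzougui and Puglisi~\cite{BP} answer such queries in
$\cO(\log^{\delta}n)$ time, for any constant $\delta>0$, after
$\cO(n\sqrt{\log n})$-time preprocessing. Using their structure in place of the
segment tree lowers the preprocessing time in Theorem~\ref{thm:rd} to
$\cO(n\sqrt{\log n}+d)$. We do not know whether $\cO(n+d)$ is possible.

We have not considered dynamic dictionaries, treated in~\cite{IDM}, or counting
distinct patterns, solved in~\cite{BASS}. It would be interesting to know
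whether leftmost occurrences simplify the latter problem as well.

\end{document}
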